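# Maximal chaos in a class of SYK-like models without a conformal ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the SYK-like model of Marcus and Vandoren, with $N$ Majorana fermions and $M$ auxiliary bosons, keeping every term in its large $N$ equations. For each ratio $M/N$ we prove that there is exactly one saddle with positive spectral functions, and that at low temperature it tends to the conformal solution on the rational branch. We obtain the zero temperature entropy in closed form. Finally, we prove that the Lyapunov exponent of the exact ladder kernel satisfies $\beta\lambda_L\to2\pi$.

## 1 Introduction

The Sachdev-Ye-Kitaev (SYK) model [1] is solvable at large $N$, becomes conformal at low temperature and saturates the chaos bound [2]. These properties are usually derived by dropping the bare terms of the Schwinger-Dyson equations and inserting a power law.

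Marcus and Vandoren [3] applied this method to a relative of supersymmetric SYK [4], in which $M$ auxiliary bosons couple to products of $p=q-1$ out of $N$ fermions. With $\gamma=M/N$, the fermion dimension $\Delta$ has to obey

$$(1-2\Delta)\tan\pi\Delta=p\gamma\,(1-2p\Delta)\cot\pi p\Delta ,\tag{1.1}$$

and the boson has dimension $\Delta_\phi=1-p\Delta$. For $p=2$ they found two branches and showed that the conformal ladder kernel gives maximal chaos. The "rational" branch is the unique root with $0<\Delta<1/(2p)$, and from now on $\Delta$ denotes this root. They argued that it dominates at $M=N$ and left other ratios open.

In this paper we treat the full equations, for every $\gamma>0$ and every even $p\ge2$, and assume nothing about the infrared behaviour. We prove four statements.

1. At every temperature there is exactly one saddle with positive spectral functions.
2. As $\beta J\to\infty$ it converges to the conformal solution on the rational branch, with no logarithmic factors.
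3. The zero temperature entropy per fermion is
$$S_0=\frac12\log2-\int_0^{\Delta}\pi\left(\tfrac12-x\right)\tan\pi x\,dx-\frac MN\int_{p\Delta}^{1/2}\pi\left(\tfrac12-x\right)\cot\pi x\,dx .\tag{1.2}$$
4. The Lyapunov exponent computed with the exact propagators obeys $\beta\lambda_L\to2\pi$. The chaos bound is not used as an input.

In section 2 we define the model and compare with earlier work. Section 3 contains the first three results, and its main tool is a sum rule that controls the distance from a power law, integrated over all scales. In section 4 we turn to chaos. Three estimates are proved in the appendices.

## 2 The Model

The Lagrangian is

$$\mathcal L=\frac12\psi^i\partial_\tau\psi^i-\frac12\phi^a\phi^a+i^{p/2}\!\!\sum_{a,\ i_1<\dots<i_p}\!\!C_{ai_1\dots i_p}\,\phi^a\psi^{i_1}\cdots\psi^{i_p},\qquad \langle C^2\rangle=\frac{p!\,J}{N^{p-1/2}M^{1/2}},\tag{2.1}$$

with centred Gaussian couplings and $J>0$. We start from the replica diagonal, time translation invariant large $N$ equations of [3], in units with $J=\sqrt\gamma$.

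Let $G$ be the fermion propagator and $-\delta(\tau)+D(\tau)$ the boson propagator. The contact term drops out of the fermion self energy because $G$ is odd. For $0<\tau<\beta$ the self energies are then

$$\Sigma=p\gamma\,D\,G^{p-1},\qquad \Pi=G^p .\tag{2.2}$$

Let $g,s$ be the sine transforms of $G,\Sigma$ on $[0,\beta]$, and $d,\hat\Pi$ the cosine transforms of $D,\Pi$. At the fermionic and bosonic Matsubara frequencies the Dyson equations read

$$\frac1{g(\omega)}=\omega+s(\omega),\qquad \frac1{y(\nu)}=1-d(\nu),\qquad y:=1+\hat\Pi .\tag{2.3}$$

We call $F$ *physical* if $F(\beta-\tau)=F(\tau)$ and $F(\tau)=\int_{\mathbb R}e^{-x\tau}dm_F(x)$ for a finite positive measure $m_F$. This is the Lehmann representation of a Hermitian operator. Products of physical functions are physical, and their measures convolve. If $\mu_F$ is the image of $m_F$ under $x\mapsto|x|$, the sine and cosine transforms of $F$ are

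$$\int\frac{2z}{z^2+x^2}\,d\mu_F\qquad\text{and}\qquad\int\frac{2x\tanh(\beta x/2)}{z^2+x^2}\,d\mu_F ,\tag{2.4}$$

with an extra term $\beta\mu_F\{0\}$ at $\nu=0$. These formulas continue the transforms to $\operatorname{Re}z>0$.

By a *saddle* we mean a solution of (2.2) and (2.3) with physical $G,D$ and $G(0)=\frac12$. Constants $C,c>0$ may depend on $p$ and $\gamma$, and are uniform for $\beta\ge1$.

### 2.1 Relation to earlier work

For $p=2$ the rational branch already appears in [5]. Kim, Cao and Altman [6] placed the model in class IV of their low-rank SYK models. They observed that the other, "irrational", branch belongs to the opposite sign of the interaction. Using a conformal ansatz supported by numerics, they found a residual entropy and maximal chaos. Ma and Tian [7] computed $\lambda_L$ at finite coupling in the large $q$ limit. For ordinary SYK, He [8] proved that the saddle exists, is unique and gives the large $N$ free energy at each fixed temperature.

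To our knowledge it has not been proved that the solution of (2.2) and (2.3) becomes conformal. The difficulty is that power counting does not fix $\Delta$. Moreover, the infrared equations are invariant under $G\to cG$, $D\to c^{-p}D$. An ansatz cannot exclude that the amplitude drifts along this direction, or that the effective exponent oscillates with the scale.

## 3 Saddles and entropy

### 3.1 A single saddle

**Existence.** The nonzero functions of the form $c_0z+\int\frac{2z}{z^2+x^2}d\mu$, with $c_0\ge0$ and $\mu\ge0$, have positive real part for $\operatorname{Re}z>0$. This class is closed under $f\mapsto1/f$ [9].

Take a physical $G$ with $G(0)=\frac12$ and finite moments, and form $\Pi$ and $y$. Inverting $zy(z)$ gives a positive measure $\sigma$ of mass $\frac12$ with

$$\frac1{y(z)}=\int\frac{2z^2\,d\sigma}{z^2+x^2}=1-\int\frac{2x^2\,d\sigma}{z^2+x^2}.\tag{3.1}$$

The boson equation is therefore solved by a physical $D$, with $d\mu_D=x\coth(\beta x/2)\,d\sigma$ for $x>0$ and $\beta\mu_D\{0\}=1/y(0^+)-1/y(0)\in[0,1]$. Then $\Sigma$ is physical, and inverting $z+s(z)$ produces a new physical $G$ with $G(0)=\frac12$.

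Expand both inversions at large $z$ and use $x\coth(\beta x/2)\le x+2/\beta$. The $2k$-th moment of the new $\mu_G$ is then at most $C_k(1+\int x^{2k-1}d\mu_G)$, where $C_k$ depends on bounds for the lower even moments. By Hölder's inequality we can choose $L_1,L_2,\dots$ successively so that the map preserves the conditions

$$\int x^{2k}d\mu_G\le L_k .\tag{3.2}$$

The choice is uniform for $\beta\ge1$, and it also bounds the masses and moments of $\mu_D,\mu_\Sigma,\mu_\Pi$.

The conditions (3.2) define a convex compact subset of $C[0,\beta]$. Since $d$ is a Lipschitz function of $\hat\Pi$, the map $G\mapsto\Sigma$ is continuous in $L^2$. Each new $g(\omega)$ is thus continuous, which on a compact set gives continuity of the whole map. Schauder's theorem now provides a saddle. By construction it obeys (2.3) for all $\operatorname{Re}z>0$.

**Uniqueness.** Compare a saddle with any bounded positive functions $\tilde G,\tilde D$ that are symmetric about $\beta/2$ and have $\omega\tilde g>0$, $\tilde y>0$. Define $\tilde\Sigma,\tilde\Pi$ by (2.2), and define errors by

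$$\tilde g\,(\omega+\tilde s)=1+e_\omega,\qquad \tilde y\,(1-\tilde d)=1+e_\nu .$$

Write $\delta F=\tilde F-F$. Then

$$\delta\Sigma\,\delta G-\gamma\,\delta\Pi\,\delta D=\gamma D\,(\delta\Pi-pG^{p-1}\delta G)+\gamma\tilde D\,(p\tilde G^{p-1}\delta G-\delta\Pi).\tag{3.3}$$

Both terms on the right are nonnegative, because $G^p$ is convex. Let $X$ denote $g/\tilde g$ or $y/\tilde y$, and put $\sum'=\sum_\omega+\gamma\sum_\nu$. Parseval's identity gives

$$0\le\beta\int_0^\beta(\delta\Sigma\,\delta G-\gamma\,\delta\Pi\,\delta D)\,d\tau=-{\sum}'\left[\frac{(X-1)^2}{X}+e\,(X-1)\right].\tag{3.4}$$

For a second saddle $e=0$, and hence $X=1$. So there is exactly one saddle.

### 3.2 Bounds at zero temperature

For $\tau\le\beta/2$ a physical function is at most $2\int e^{-x\tau}d\mu_F$. This is at most $C/\tau$ times its sine transform at $z=1/\tau$. Since $sg\le1$, we find

$$p\gamma\,D\Pi=\Sigma G\le C/\tau^2 .$$

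For a bosonic frequency $k>0$, Parseval's identity then gives

$$\sum_\nu\left[\frac{y(\nu)}{y(\nu+k)}+\frac{y(\nu+k)}{y(\nu)}-2\right]=2\beta\int_0^\beta(1-\cos k\tau)\,D\Pi\,d\tau\le C\beta k .$$

Keep only $0\le\nu\le k$ and use that $y$ decreases. This gives $\beta^{-1}\sum_{|\nu|\le k}y(\nu)\le Cky(k)$. Integrating $\Pi$ against the Fejér kernel shows that the same sum is at least $c\,\Pi(1/k)$.

By (3.2), the four spectral measures converge weakly along some sequence $\beta\to\infty$. The limit solves (2.2) for $\tau>0$ and (2.3) for $z>0$, with $\tanh$ replaced by 1. We work with this zero temperature solution until the end of section 3.3. It obeys $2\int_0^\infty D\le1$ and

$$\Pi(1/k)+\int_0^ky\,d\nu\le C\,k\,y(k).\tag{3.5}$$

Thus $\int_0^ky$ is comparable to $ky(k)$, and its logarithmic slope is at least some $\delta>0$. It follows that

$$y(ke^{-r})\le Ce^{(1-\delta)r}\,y(k)\quad(r\ge0),\qquad \Pi(\tau)\le C\tau^{-\delta}.\tag{3.6}$$

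Define the running exponents $v_f=-\omega g'/g$ and $v_b=-\omega y'/y$. By (2.4) they have bounded derivatives in $\xi=\log\omega$. We claim that

$$-\tfrac14\le v_f\le1,\qquad 0\le v_b\le2 .\tag{3.7}$$

Only $v_f\ge-\frac14$ is not immediate. Put $\vartheta(x)=\omega^2/(\omega^2+x^2)$. If $v_f<-\frac14$, differentiating $g$ and $1/g=\omega+s$ gives

$$\int\vartheta\,(\vartheta-\tfrac38)\,d\mu_G<0,\qquad\int\vartheta\,(\vartheta-\tfrac58)\,d\mu_\Sigma>0 .$$

Now $\mu_\Sigma$ is the convolution of $\mu_G$ with a positive measure on $[0,\infty)$. We get a contradiction if for each $\Omega\ge0$ there is a $c_\Omega\ge0$ with

$$\vartheta(x+\Omega)\left(\vartheta(x+\Omega)-\tfrac58\right)\le c_\Omega\,\vartheta(x)\left(\vartheta(x)-\tfrac38\right)\quad\text{for all }x\ge0 .$$

For $\Omega^2\ge\frac35\omega^2$ take $c_\Omega=0$. Otherwise take $c_\Omega=\frac35$. The ratio $t=\vartheta(x+\Omega)/\vartheta(x)$ then obeys $1\le1/t\le1+\Omega/\omega+\Omega^2/\omega^2<\frac{25}9$. The required inequality is $t^2\vartheta-\frac58t\le\frac35\vartheta-\frac9{40}$. It holds at $t=\frac9{25}$ and at $t=1$, and in between by convexity. This proves (3.7).

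In particular $\frac38\int\vartheta\,d\mu_G\le\int\vartheta^2d\mu_G\le\frac14\int\vartheta\,d\mu_G+\mu_G[0,\sqrt3\,\omega]$. Hence $\omega g(\omega)\le CG(1/\omega)$, and (3.5) gives

$$(\omega g(\omega))^p\le C\,\omega\,y(\omega).\tag{3.8}$$

### 3.3 A sum rule

Let $\alpha_f=1-2\Delta$ and $\alpha_b=1-2p\Delta$ be the conformal values of the running exponents. For $j=f,b$ define

$$u_j=v_j-\alpha_j,\qquad \rho_j(\xi,r)=\int_{\xi-r}^{\xi}v_j\,d\xi',\qquad \theta_j=\rho_j-\alpha_jr,\qquad U_j(L)=\int_{-L}^0u_j\,d\xi .$$

We also put $\kappa_f=1/\sinh^2r$ and $\kappa_b=\cosh r/\sinh^2r$. In terms of

$$c_f=\int_0^\infty\!\kappa_f(\cosh r-\cosh\alpha_fr)\,dr=\frac{\pi\alpha_f}2\cot\frac{\pi\alpha_f}2,\qquad c_b=\int_0^\infty\!\kappa_b(\cosh\alpha_br-1)\,dr=\frac{\pi\alpha_b}2\tan\frac{\pi\alpha_b}2,$$

equation (1.1) says that $c_f=p\gamma c_b$.

As in a Pohozaev identity, we test the equations against a dilatation. From (2.2),

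$$\Sigma\,(\tau G'+2\Delta G)=\gamma D\,(\tau\Pi'+2p\Delta\Pi).\tag{3.9}$$

The brackets have transforms $u_fg$ and $u_by+\alpha_b$, which lie in $L^1+L^2$ by (3.6) and (3.8). The functions $\Sigma,D$ lie in $L^1\cap L^2$. We may therefore multiply (3.9) by $1-\cos k\tau$ and apply Parseval's identity:

$$\int_{\mathbb R}\left[\Big(\frac1g-\frac1{\underline g}\Big)(u_fg-\underline u_f\underline g)+\gamma\Big(\frac1y-\frac1{\underline y}\Big)(u_by-\underline u_b\underline y)\right]d\omega=0 .\tag{3.10}$$

Underlined functions are evaluated at $\omega-k$, with $g$ odd and $y,u_j$ even. The bare term in $1/g$ contributes $k\int(u_fg-\underline u_f\underline g)=0$.

Now integrate (3.10) with $dk/k^2$ over $e^{-L}\le k\le1$. Call the moduli of the two frequencies $e^{\xi}$ and $e^{\xi-r}$, with $r>0$. Then $k=e^\xi(1\mp e^{-r})$ for equal or opposite signs. The measure is proportional to $K_\pm\,d\xi\,dr$, where

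$$K_\pm=\frac{e^{-r}}{(1\mp e^{-r})^2},\qquad K_++K_-=\kappa_b,\qquad K_+-K_-=\kappa_f .$$

The integrand for either species is

$$u(\xi)(1\mp e^{-\rho})+u(\xi-r)(1\mp e^{\rho})=2u(\xi-r)(1\mp\cosh\rho)+\partial_\xi\left[\rho\pm(e^{-\rho}-1)\right],\tag{3.11}$$

where the boson always takes the upper sign.

We write $\simeq$ for equality up to terms that are bounded in $L$, and that converge as $L\to\infty$ if $u_f,u_b\to0$ at $\xi=-\infty$. Two simplifications produce only terms of this kind.

* The range of $\xi$ is $[-L,0]$ shifted by $-\log(1\mp e^{-r})$. The shift can be dropped. Indeed, (3.11) is $O(e^r)$, and for the upper sign it is $O(r^2)$ at small $r$. It is therefore integrable against $K_\pm|\log(1\mp e^{-r})|$, uniformly in $\xi$.
* The total derivative in (3.11) can be dropped. After summing over signs it gives $\int[\kappa_b\rho_j+\kappa_j(e^{-\rho_j}-1)]dr$ at the two ends, and this integral converges uniformly by (3.7).

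We are left with

$$\int_{-L}^0d\xi\int_0^\infty dr\,\Big[\kappa_f(\cosh r-\cosh\rho_f)\,u_f(\xi-r)-\gamma\kappa_b(\cosh\rho_b-1)\,u_b(\xi-r)\Big]\simeq0 .$$

Note that $u_j(\xi-r)=\partial_r\rho_j-\alpha_j$, and introduce

$$I_j(\xi)=\int_0^\infty\kappa_j\,(\cosh\rho_j-\cosh\alpha_jr)\,(\partial_r\rho_j-\alpha_j)\,dr .\tag{3.12}$$

Using $c_f=p\gamma c_b$ we arrive at the sum rule

$$\int_{-L}^0(I_f+\gamma I_b)\,d\xi\;\simeq\;\gamma c_b\,(pU_f-U_b)\;\simeq\;\gamma c_b\log\frac{(\omega g)^p}{\omega y}\bigg|_{\omega=e^{-L}} .\tag{3.13}$$

**The exponents.** In appendix A we show that (3.6) and (3.7) imply $I_j(\xi)\ge0$, with equality only if $u_j=0$ on $(-\infty,\xi]$. The right side of (3.13) is bounded above by (3.8). Therefore

$$\int_{-\infty}^0(I_f+\gamma I_b)\,d\xi<\infty .\tag{3.14}$$

Take any sequence $\xi_n\to-\infty$. The functions $u_j(\xi_n+\cdot)$ are bounded and uniformly Lipschitz, so a subsequence converges locally uniformly. By (3.14) and dominated convergence the limit has $I_j=0$, so the limit vanishes. We conclude that $v_j\to\alpha_j$ as $\omega\to0$.

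**The amplitudes.** For small $u_j$, appendix A also gives $I_j\ge c\int_0^1\theta_j^2\,dr/r^2$. Let $\|\theta_j(r)\|$ be the $L^2$ norm over $\xi<0$. It is subadditive in $r$, so (3.14) implies

$$\int_0^1\|\theta_j(r)\|^2\,\frac{dr}{r^2}+\int_1^\infty\|\theta_j(r)\|^2e^{-\varepsilon r}dr<\infty\quad\text{for every }\varepsilon>0 .\tag{3.15}$$

Repeat the steps after (3.9), starting instead from $\Sigma G=p\gamma D\Pi$. This replaces $u_j$ by 1 and $\gamma$ by $p\gamma$, and gives

$$\int_{-L}^0d\xi\int_0^\infty dr\,\big[\kappa_f(\cosh r-\cosh\rho_f)-p\gamma\kappa_b(\cosh\rho_b-1)\big]\simeq0 .$$

Expand in $\theta_j$. The zeroth order cancels by (1.1), and the second order remainder converges absolutely by (3.6), (3.7) and (3.15). The first order shows that a combination of $U_f$ and $U_b$ with positive coefficients converges as $L\to\infty$.

We now use Karamata's theorems [10]. If $\int\vartheta\,d\mu$ varies regularly as $\omega\to0$, with index in $(0,2)$, then $\mu[0,\omega]$ and $\int e^{-x/\omega}d\mu$ are asymptotic to positive multiples of it. Since $v_f\to\alpha_f$, this gives $G(1/\omega)\sim c\,\omega g(\omega)$. Then $\Pi$ is monotone and varies regularly with index $-2p\Delta\in(-1,0)$, so $\omega y(\omega)\sim c'\,\Pi(1/\omega)$.

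Hence $pU_f-U_b$ converges as well, and so do $U_f$ and $U_b$ separately. Applying Karamata's theorems to $\mu_G$ and to $\sigma$ in (3.1), and marking the zero temperature solution with a subscript, we obtain

$$G_\infty(\tau)\sim A\,\tau^{-2\Delta},\qquad D_\infty(\tau)\sim B\,\tau^{-2\Delta_\phi},\qquad 2\int_0^\infty D_\infty=1,\tag{3.16}$$

with $0<A,B<\infty$. The limit $sg\to1$ fixes $A^pB=(1-2\Delta)\tan(\pi\Delta)/(2\pi p\gamma)$, as in [3].

### 3.4 Finite temperature

We map this solution to the circle and use it as the comparison pair in (3.4):

$$\tilde G=G_\infty(\ell),\qquad\tilde D=D_\infty(\ell),\qquad \ell=\frac\beta\pi\sin\frac{\pi\tau}\beta .$$

Put $\Lambda=\beta/2\pi$ and label the nonnegative Matsubara frequencies by $n=\Lambda\omega\in\frac12\mathbb Z$. In appendix B we show that for $n\ge n_0$, uniformly in $\beta$,

$$\frac{\tilde g}{g_\infty},\quad\frac{\tilde s}{s_\infty},\quad\frac{\tilde y}{y_\infty},\quad(1-\tilde d)\,y_\infty\quad\text{all equal}\quad1+O(n^{-2}).\tag{3.17}$$

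For fixed $n$ we use the standard integral

$$\int_0^{2\pi}\frac{e^{in\tau}\,d\tau}{(2\sin\frac\tau2)^{2a}}=2e^{i\pi n}\sin\pi(a+n)\,\Gamma(1-2a)\,\Gamma_a(n),\qquad\Gamma_a(n):=\frac{\Gamma(n+a)}{\Gamma(n+1-a)} .$$

This is the transform on the line with $n^{2a-1}$ replaced by $\Gamma_a(n)$. Let $g_1=g_\infty(1/\Lambda)$ and $y_1=y_\infty(1/\Lambda)$. By (3.16) and dominated convergence,

$$\frac{\tilde g}{g_1}\to\Gamma_\Delta(n),\quad (\omega+\tilde s)\,g_1\to\Gamma_{1-\Delta}(n),\quad\frac{\tilde y}{y_1}\to\Gamma_{p\Delta}(n),\quad(1-\tilde d)\,y_1\to\Gamma_{1-p\Delta}(n).\tag{3.18}$$

For the last limit we write

$$1-\tilde d=2\int_{\beta/\pi}^\infty D_\infty\,d\tau+2\int_0^{\beta/2}D_\infty(\ell)\Big(\cos\frac{\pi\tau}\beta-\cos\nu\tau\Big)d\tau ,$$

which for a pure power is the analytic continuation in $a$ of minus the cosine transform.

Since $\Gamma_a\Gamma_{1-a}=1$, each error $e$ tends to zero, and (3.17) then gives $\sum'e^2\to0$. With $Y=(X-1)^2/X$ we have $|X-1|\le Y+\sqrt Y$. So (3.4) yields

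$${\sum}'\frac{(X-1)^2}X\le C\,{\sum}'e^2\longrightarrow0 .\tag{3.19}$$

The exact $g$ and $y$ thus have the limits (3.18) too. These determine the limiting Fourier coefficients of the positive functions $G\sin(\pi\tau/\beta)$ and $D\sin^2(\pi\tau/\beta)$, which therefore converge weakly after rescaling. Physical functions decrease on $(0,\beta/2]$ and obey $|F(\tau)|\le F(\operatorname{Re}\tau)$, so Montel's theorem applies. We conclude that, as $\beta\to\infty$,

$$G(\tau)\,\ell^{2\Delta}\to A,\qquad D(\tau)\,\ell^{2\Delta_\phi}\to B,\tag{3.20}$$

locally uniformly for $\tau/\beta$ in the strip $0<\operatorname{Re}(\tau/\beta)<1$. The saddle tends to the rational branch for every $M/N$.

### 3.5 Entropy

On the saddle, the effective action of [3] gives

$$\mathcal W:=\frac{\log Z}N=\frac12\log2+\frac12\sum_\omega\Big[\log\Big(1+\frac s\omega\Big)-sg\Big]-\frac\gamma2\sum_\nu\log y .$$

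Let $\tilde{\mathcal W}$ be the same expression for the comparison pair, and put $\Xi(x)=\log x-x+1$. Using $\sum_\nu\delta y=\beta\,\delta\Pi(0)=0$, we find

$$2(\tilde{\mathcal W}-\mathcal W)=\sum_\omega\big[\Xi(X(1+e))-\delta s\,\delta g\big]-\gamma\sum_\nu\Xi(1/X)+\beta\gamma\int_0^\beta D\,(\delta\Pi-pG^{p-1}\delta G)\,d\tau .$$

The sums tend to zero by (3.19). By (3.3) the last term lies between zero and (3.4), so it also tends to zero.

To evaluate $\tilde{\mathcal W}$, subtract from each summand the average of its zero temperature counterpart over $[n-\frac12,n+\frac12]$. The counterparts are $-\log(\omega g_\infty)-s_\infty g_\infty$ and $\log y_\infty$. They are integrable, so the subtracted terms add up to $-\beta e_0$ with $e_0$ independent of $\beta$.

The counterparts have second derivatives $O(\omega^{-2})$. Together with (3.17), this makes the differences $O(n^{-2})$ uniformly in $\beta$. We can then take the limit (3.18) term by term:

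$$\mathcal W=-\beta e_0+\tfrac12\log2+F_f(\Delta)-\gamma F_b(p\Delta)+o(1),$$

$$F_f(a)=\sum_{n=\frac12,\frac32,\dots}\Big[\log\frac{\Gamma_{1-a}(n)}n+2a\int_{n-\frac12}^{n+\frac12}\log x\,dx\Big],$$

$$F_b(a)=\frac12\sum_{n\in\mathbb Z}\Big[\log\Gamma_a(|n|)+(1-2a)\int_{n-\frac12}^{n+\frac12}\log|x|\,dx\Big].$$

Every term vanishes in $F_f(0)$ and in $F_b(\frac12)$. We differentiate in $a$ and use the digamma sum $\sum_{k=0}^{m-1}\psi(k+x)=(m+x-1)\psi(m+x)-(x-1)\psi(x)-m$. The reflection formula then gives

$$F_f'(a)=-\pi(\tfrac12-a)\tan\pi a,\qquad F_b'(a)=-\pi(\tfrac12-a)\cot\pi a .$$

Hence $\mathcal W=-\beta e_0+S_0+o(1)$, with $S_0$ as in (1.2).

For $M=N$ we have $\Delta=1/(2q)$, and (1.2) reduces to the supersymmetric value $\frac12\log(2\cos\frac\pi{2q})$ of [4]. For $M/N\to\infty$ only the first two terms survive, and they form the familiar SYK entropy [1, 11]. Equation (1.1) says that (1.2) is stationary in $\Delta$, in agreement with the extremization principle of [12].

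## 4 Chaos

### 4.1 The retarded kernel

We rescale time by $\Lambda$, so that the circle has length $2\pi$, and multiply $G$ and $D$ by $\Lambda^{2\Delta}$ and $\Lambda^{2\Delta_\phi}$. This changes only the coefficients of the bare terms in (2.3). Maximal chaos now means $\lambda_L\to1$.

We take the three ladder kernels of [3], written for general $q$ in [7], with exact propagators on all rails and rungs. Insert $F(t_1,t_2)=e^{\lambda(t_1+t_2)/2}f(t_1-t_2)$, pass to Fourier space and absorb a constant in $f_\phi$. The ladder equations become

$$\hat f_\psi=\mathsf a^2\,(R_1*\hat f_\psi+R_2*\hat f_\phi),\qquad \hat f_\phi=\mathsf b^2\,R_2*\hat f_\psi .\tag{4.1}$$

The rails give $\mathsf a(\omega)=|g(z)|$ and $\mathsf b(\omega)=1/|y(z)|$ at $z=\lambda/2-i\omega$. The rungs are built from the even positive measures $w_F=e^{-\pi x}m_F$, which are the spectra of $F(\pi+it)$:

$$R_1=p(p-1)\gamma\;w_D*w_G^{*(p-2)},\qquad R_2=p\sqrt\gamma\;w_G^{*(p-1)} .$$

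With $\hat f_\psi=\mathsf a\varphi$, equation (4.1) reads $\varphi=\mathcal K_\lambda\varphi$, where

$$\mathcal K_\lambda\varphi=\mathsf a\left[R_1*(\mathsf a\varphi)+R_2*\big(\mathsf b^2\,R_2*(\mathsf a\varphi)\big)\right].\tag{4.2}$$

This is a bounded self-adjoint operator on $L^2(\mathbb R)$ with a nonnegative kernel. Its norm is continuous in $\lambda>0$ and vanishes as $\lambda\to\infty$. The Lyapunov exponent is the largest rate at which its spectrum reaches one:

$$\lambda_L=\sup\{\lambda>0:\ \|\mathcal K_\lambda\|\ge1\}.$$

We need three properties of the kernel as $\beta\to\infty$.

* **(K1)** By (3.20), $R_1$ and $R_2$ converge weakly to their conformal values, which have positive densities. Their moments $\int e^{|x|}dR_i$ stay bounded.
* **(K2)** $\mathsf a$ and $\mathsf b$ converge locally uniformly to their conformal values. Indeed, $g$ and $zy$ have positive real part, so they form normal families. Any limit grows at most polynomially for $\operatorname{Re}z\ge\frac14$ and agrees with the conformal function at the Matsubara points. By Carlson's theorem the two coincide.
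* **(K3)** For $\lambda\ge\frac12$, the logarithms of $\mathsf a$, $\mathsf b$ and $\operatorname{Re}g$ are uniformly Lipschitz in $\omega$. Under $\omega\to\omega+x$ they change by at most $C+3\log(1+|x|)$. This follows from the Schwarz-Pick lemma for $g$ and $zy$.

### 4.2 The Lyapunov exponent

The function $(2\cosh\frac t2)^{-2a}$ has Fourier transform $|\Gamma(a+i\omega)|^2/\Gamma(2a)$. As in [3], the choice $f_\psi=(\cosh\frac t2)^{-2\Delta-\lambda}$ therefore gives an eigenfunction $\varphi_c$ of the conformal kernel. It is positive and decays exponentially, and its eigenvalue is

$$k(\lambda)=\frac{(2\Delta)_\lambda}{(2-2\Delta)_\lambda}\left[p-1+p\,\frac{(2-2p\Delta)_\lambda}{(2p\Delta)_\lambda}\right],\qquad(x)_\lambda=\frac{\Gamma(x+\lambda)}{\Gamma(x)} .\tag{4.3}$$

We have $k(1)=1$. Both terms in (4.3) decrease strictly with $\lambda$, because $(x)_\lambda/(x')_\lambda$ does so for $x<x'$.

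**Lower bound.** Fix $\frac12\le\lambda<1$ and take as a test function $\varphi_c$ cut off at a large frequency. Its conformal Rayleigh quotient exceeds one. By (K1)–(K3), so does the exact quotient for large $\beta$. Hence $\liminf\lambda_L\ge1$.

**Upper bound.** Here we must also exclude faster growth at high frequencies, where (K2) says nothing. Suppose that $\|\mathcal K_{\lambda_j}\|\ge1$ along a sequence with $\beta_j\to\infty$ and $\lambda_j\ge1+\varepsilon$.

By Schur's test, the spectral radius $\varrho$ of $\mathcal K_{\lambda_j}$ on bounded continuous functions is at least one. Normalizing $(\varrho'-\mathcal K_{\lambda_j})^{-1}1$, with $\varrho'$ slightly above $\varrho$, gives even functions with

$$\varphi_j\ge0,\qquad\sup\varphi_j=1,\qquad\varphi_j\le\mathcal K_{\lambda_j}\varphi_j+1/j .$$

Choose $\omega_j\ge0$ with $\varphi_j(\omega_j)\to1$. Put $z_j=\lambda_j/2-i\omega_j$ and $\varphi^*(x)=\limsup_{j\to\infty,\,x'\to x}\varphi_j(\omega_j+x')$.

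Assume for the moment that $\mathsf a(\omega_j)$ and $\mathsf a(\omega_j)\mathsf b(\omega_j)$ are bounded. By (K1) and (K3), the kernels shifted by $\omega_j$ converge along a subsequence to a symmetric kernel $\mathcal K^*$, which is either zero or everywhere positive. In the limit

$$0\le\varphi^*\le1,\qquad\varphi^*\le\mathcal K^*\varphi^*,\qquad\varphi^*(0)=1 .\tag{4.4}$$

So $\mathcal K^*$ is everywhere positive, and $\varphi^*$ does not vanish almost everywhere.

If $z_j$ stays bounded, the assumption holds by (K2), and $\mathcal K^*$ is a translate of the conformal kernel at some $\lambda>1$. Integrate (4.4) against the corresponding translate of $\varphi_c$. Since $k(\lambda)<1$, this forces $\varphi^*=0$ almost everywhere, a contradiction.

If $|z_j|\to\infty$, we show in appendix C that the assumption still holds. We also show there that either $\mathcal K^*=0$, or there is a function $h$ with

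$$\mathcal K^*h\le h,\qquad c\,(1+|x|)^{-6}\le e^{\pi x}h(x)\le C\,(1+|x|)^6 .\tag{4.5}$$

For $t>0$ let $\chi=(\varphi^*-th)_+$. Then $\chi\le\mathcal K^*\chi$. By (4.5), $\chi$ vanishes on a left half-line and $\int h\chi<\infty$. Symmetry of the kernel gives $\int h\,\mathcal K^*\chi\le\int h\chi$, so $\mathcal K^*\chi=\chi$ almost everywhere. On the half-line this is possible only if $\chi=0$ almost everywhere on $\mathbb R$. Letting $t\to0$ gives the same contradiction as before.

Thus $\limsup\lambda_L\le1$. In the original units we have proved that, for every $M/N$,

$$\lim_{\beta J\to\infty}\beta\lambda_L=2\pi .\tag{4.6}$$

## 5 Discussion

We have shown that the model has a single physical saddle, which flows to the rational branch, has entropy (1.2) and is maximally chaotic. This answers the question in [3] of whether the two branches exchange dominance as $M/N$ varies. They do not, since for $J>0$ no physical saddle approaches the irrational branch. This confirms the assignment of branches in [6].

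Our starting point was the large $N$ Schwinger-Dyson and ladder equations. Deriving them from finite $N$, in the manner of [8], is a separate problem. We have not obtained a rate in (4.6), nor the coefficient of the Schwarzian action. It would also be interesting to treat the opposite sign of the interaction. There $v_b<0$, and $I_b$ is no longer positive.

## A Positivity in the sum rule

We fix $\xi$ and drop the index $j$. The integrand of (3.12) equals $\partial_\theta\Phi\;\partial_r\theta$, with

$$\Phi(r,\theta)=\kappa\left[\sinh\alpha r\,(\cosh\theta-1)+\cosh\alpha r\,(\sinh\theta-\theta)\right].$$

By (3.6) and (3.7), $\Phi(r,\theta(r))$ vanishes at $r=0$ and $r=\infty$. Hence $I=\int W\,dr$, where $W=-\partial_r\Phi$ at fixed $\theta$. Explicitly,

$$W=\kappa\,(b\cosh\alpha r-\alpha\sinh\alpha r)\left[\tanh\zeta\;(\cosh\theta-1)+\sinh\theta-\theta\right],\qquad\zeta=\alpha r-\operatorname{artanh}\frac\alpha b .\tag{A.1}$$

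Here $b=-\kappa'/\kappa$ is $2\coth r$ for the fermion and $2\coth r-\tanh r$ for the boson. Since $b\tanh r>1$ and $\tanh\alpha r\ge\alpha\tanh r$, the prefactor and $\zeta$ are positive. Also $\zeta/r$ tends to $\alpha/2$ at zero and to $\alpha$ at infinity, so $\zeta\ge cr$.

Let $T(t)=(\sinh t-t)/(\cosh t-1)$. The inequality $2(\cosh t-1)\le t\sinh t$ shows both that $T$ increases and that $T(t)\le\tanh(t/2)$. By (A.1), $W>0$ if $\theta>0$, and also if $\theta<0$ and $T(-\theta)<\tanh\zeta$.

**Small deviations.** If $|\theta|\le\varepsilon r$ for all $r$, with $\varepsilon$ small, then $W\ge0$ everywhere and $W\ge c\,\theta^2/r^2$ for $r\le1$. This is the bound used for (3.15).

**The fermion.** Put $x=\alpha r$. Since $\alpha>\frac12$, equation (3.7) gives $-\theta\le\frac32x$. Furthermore

$$\tanh\zeta\ge\tanh\left(x-\operatorname{artanh}(\tfrac12\tanh x)\right)=\frac{\sinh2x}{\cosh2x+3}.$$

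It suffices to show that this exceeds $T(\frac32x)$. With $x=2t$, that is the inequality

$$\sinh t-\sinh4t-3\sinh3t+3t\cosh4t+9t>0 .$$

The coefficients of $t$ and $t^3$ vanish. For odd $m\ge5$ the coefficient of $t^m/m!$ is $1+(3m-4)4^{m-1}-3^{m+1}>0$. So $W>0$ whenever $\theta\neq0$.

**The boson.** Here $W$ can be negative, and we use $\partial_r\rho\ge0$. Split the integral into the maximal intervals on which $\theta\ne0$. An interval with $\theta>0$ contributes $\int W>0$.

On an interval with $\theta<0$, put $r_1=\rho/\alpha<r$ and

$$\Psi(r,\rho)=\alpha\int_{r_1}^r\kappa(r')\,(\cosh\alpha r'-\cosh\rho)\,dr'\ge0 .$$

The integrand of (3.12) equals $d\Psi/dr+H\,\partial_r\rho$, where

$$H=\alpha\sinh\rho\left(\frac1{\sinh r_1}-\frac1{\sinh r}\right)-\kappa\,(\cosh\alpha r-\cosh\rho).$$

Because $\sinh\alpha r/\sinh r$ decreases, we have $\cosh\alpha r-\cosh\rho\le\alpha\frac{\sinh\rho}{\sinh r_1}(\cosh r-\cosh r_1)$. Therefore

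$$H\ge\alpha\,\frac{\sinh\rho}{\sinh r_1}\,\frac{\cosh(r-r_1)-1}{\sinh^2r}>0 ,$$

where $\sinh\rho/\sinh r_1$ is read as $\alpha$ at $\rho=0$.

Since $\Psi$ vanishes at the left end of the interval, the contribution is at least $\int H\,\partial_r\rho\,dr$. This is positive unless $\rho$ is constant on the interval. In that case the integrand of (3.12) is itself positive. Hence $I_b>0$ unless $\theta\equiv0$.

## B From the line to the circle

To prove (3.17), set $\beta=2\pi$ and consider a single exponential $e^{-x\ell}$. Deform the contour in $\int_0^{2\pi}e^{-x\ell+in\tau}d\tau$ to the vertical half-lines above $0$ and $2\pi$, and substitute $w=2n\sinh(\operatorname{Im}\tau/2)$. The sine and cosine transforms become, respectively,

$$\frac2n\int_0^\infty h_\varepsilon(w)\cos\frac{xw}n\,dw,\qquad\frac2n\int_0^\infty h_\varepsilon(w)\sin\frac{xw}n\,dw,\qquad h_\varepsilon=\frac{e^{-\operatorname{arsinh}(\varepsilon w)/\varepsilon}}{\sqrt{1+\varepsilon^2w^2}},$$

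with $\varepsilon=1/(2n)$. The zero temperature transforms are the same integrals with $h_0=e^{-w}$.

The function $h_\varepsilon$ is even in $\varepsilon$. Each of its derivatives in $w$ and $\varepsilon$ is bounded by a polynomial in $w$ times $(1+\varepsilon w)^{-1/\varepsilon}$. For small $\varepsilon$, Taylor's theorem therefore gives

$$\int_0^\infty(1+w)\,\big|\partial_w^m(h_\varepsilon-h_0)\big|\,dw\le C\varepsilon^2,\qquad m\le3 .$$

Moreover $h_\varepsilon-h_0$ and its first derivative vanish at $w=0$. We estimate directly for $x\le n$ and integrate by parts for $x>n$. The errors in the two transforms are then at most

$$\frac C{n^2}\,\frac n{n^2+x^2}\qquad\text{and}\qquad\frac C{n^2}\,\frac{n^2x}{(n^2+x^2)^2}.$$

Integrating against $\mu_G,\mu_\Sigma,\mu_\Pi$ gives the first three claims in (3.17). The fourth follows by comparison with $1/y_\infty(n)=\int\frac{2n^2}{x(n^2+x^2)}\,d\mu_D$.

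## C The kernel at high frequency

We use the units of section 4 and let $|z_j|\to\infty$. Put $\epsilon=\alpha_f-\alpha_b=2(p-1)\Delta>0$.

By (3.17), (3.19) and the boundedness of the logarithmic slopes, $g/g_\infty$ and $y/y_\infty$ tend to one on the real axis when $\beta$ and the frequency both become large. For large $\beta$ and $r$ this gives

$$g(r)\le Cr^{-\alpha_f},\qquad y(r)\ge cr^{-\alpha_b},\qquad\frac{g(r)}{r|y'(r)|}\le C\begin{cases}r^{-\epsilon},&r\le\Lambda,\\ \Lambda^{-1-\epsilon}\,r,&r\ge\Lambda.\end{cases}\tag{C.1}$$

For the last bound with $r\le\Lambda$, note that $|y'|/r$ decreases, so $\frac32r|y'(r)|\ge y(r)-y(2r)\ge cr^{-\alpha_b}$. For $r\ge\Lambda$ we use that $r^3|y'|$ increases and that $g\le\Lambda^{1-\alpha_f}/r$.

After passing to a subsequence, one of three cases occurs.

**Case 1: $\omega_j\le\lambda_j$.** By the Schwarz-Pick lemma, $|g(z_j)|$ and $|y(z_j)|$ are comparable to $g(|z_j|)$ and $y(|z_j|)$. By (C.1), $\mathsf a$ and $\mathsf{ab}$ tend to zero at $\omega_j$, so $\mathcal K^*=0$.

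**Case 2: $\omega_j\ge\Lambda^{1+\epsilon/2}$.** In the original units the frequency $Z=z_j/\Lambda$ has $|Z|\ge\Lambda^{\epsilon/2}$ and $\operatorname{Re}Z\ge1/(2\Lambda)$. Split the integrals (2.4) at $x=|Z|/2$. The moment bounds give $|s|+|\hat\Pi|\le C/|Z|+C_k\Lambda|Z|^{-k}$ for every $k$. Thus $Zg\to1$ and $y\to1$. After rescaling, $\mathsf a\le C\Lambda^{-\alpha_f}$ and $\mathsf{ab}\le C\Lambda^{-\epsilon}$, so again $\mathcal K^*=0$.

**Case 3: $\lambda_j\le\omega_j\le\Lambda^{1+\epsilon/2}$.** Let $\eta=\lambda_j/2$ and $z=\eta-i\omega$, with $\omega-\omega_j$ bounded. Put $\mathcal U(\omega)=\operatorname{Re}g(z)$ and $\mathcal V(\omega)=\operatorname{Im}d(z)$. Then

$$\mathcal U=\mathsf a^2\operatorname{Re}\frac1g,\qquad\mathcal V=\mathsf b^2\operatorname{Im}y .\tag{C.2}$$

Define

$$Q_\pm(x,\omega)=\frac\eta{\eta^2+(x-\omega)^2}\pm\frac\eta{\eta^2+(x+\omega)^2}.$$

By (2.4), the real part of a sine transform is $\int Q_+\,dm_F$, and the imaginary part of a cosine transform is $\int_{x>0}(1-e^{-2\pi x})Q_-\,dm_F$.

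We separate the frequencies $x>\omega_j/2$ from the rest. Using (3.1) and $m_G(-dx)=e^{-2\pi x}m_G(dx)$, we get

$$\mathcal U\le(1+o(1))\int_{x>\omega_j/2}\!Q_-\,dm_G+\frac{C\eta}\omega\,g(\omega),\qquad\mathcal V\le\int_{x>\omega_j/2}\!Q_-\,dm_D+\frac{C\eta}{\omega\,y(\omega)} .\tag{C.3}$$

On the other hand, $|z^2+x^2|\le|z|^2+x^2$ gives

$$\operatorname{Re}\frac1{g(z)}\ge\frac\eta{|z|\,g(|z|)},\qquad\operatorname{Im}y(z)\ge\frac{\eta\,\omega}{|z|}\,\big|y'(|z|)\big| .$$

By (C.1), both remainders in (C.3) are $o(\operatorname{Re}1/g)$, and the first is also $o(\operatorname{Im}y)$.

Fix $L$. In the convolutions $m_\Pi=m_G^{*p}$ and $m_\Sigma=p\gamma\,m_D*m_G^{*(p-1)}$, keep only the terms in which one factor has frequency above $\omega_j/2$ and all others lie in $[-L,L]$. These regions are disjoint. Let $R_i^L$ be the measure $e^{\pi x}R_i$ with each of its factors restricted to $[-L,L]$. By (K1) its mass stays bounded above and away from zero.

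For bounded $x'$ and $x>\omega_j/2$ we have $Q_-(x+x',\omega)=(1+o(1))\,Q_-(x,\omega-x')$. Hence (C.3) gives

$$\operatorname{Im}y\ge(1-o(1))\,\gamma^{-1/2}R_2^L*\mathcal U,\qquad\operatorname{Re}\frac1g\ge(1-o(1))\left[R_1^L*\mathcal U+\gamma^{1/2}R_2^L*\mathcal V\right].$$

Combining this with (C.2), we obtain

$$\mathsf a^2\left[R_1^L*\mathcal U+R_2^L*\big(\mathsf b^2R_2^L*\mathcal U\big)\right]\le(1+o(1))\,\mathcal U .\tag{C.4}$$

By (K3), this inequality at $\omega=\omega_j$ shows that $\mathsf a(\omega_j)$ and $\mathsf a(\omega_j)\mathsf b(\omega_j)$ are bounded. Along a subsequence we can also define

$$h(x)=e^{-\pi x}\lim_j\frac{\mathcal U(\omega_j+x)}{\mathcal U(\omega_j)}\,\frac{\mathsf a(\omega_j)}{\mathsf a(\omega_j+x)},$$

and (K3) gives the two-sided bound in (4.5). Letting $j\to\infty$ and then $L\to\infty$ in (C.4) gives $\mathcal K^*h\le h$.
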